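\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ain}{\texorpdfstring{$A_\infty$}{A-infinity}}
\newcommand{\aCat}{\mathrm{A_\infty Cat}}
\newcommand{\DgCat}{\mathrm{DGCat}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hp}{\mathrm{hp}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}

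\title{The tensor product of \Ain-categories by rectification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ornaghi's theorem that, over any commutative ring, \Ain-categories form a symmetric monoidal category up to homotopy, and that unital \Ain-functors provide the internal Homs, both modulo weak equivalence and in the homotopy category. The adjunction comes from a strict evaluation functor defined by the bar resolution. No earlier theorem on internal Homs in these categories is used. We also show that the variant for cohomologically unital categories needs a flatness hypothesis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $R$ be a commutative ring. Two DG-quivers $A$ and $B$ over $R$ have a tensor product, with pairs of objects as its objects and with morphism complexes
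\[
(A\otimes B)\big((x,y),(x',y')\big)=A(x,x')\otimes B(y,y').
\]
For DG-categories it carries the composition
\begin{equation}\label{m2}
m^2(a_2\otimes b_2,a_1\otimes b_1)=(-1)^{|b_2||a_1|}\,m^2(a_2,a_1)\otimes m^2(b_2,b_1).
\end{equation}
One associative factor is enough. If $A$ is an \Ain-category and $B$ is a DG-category, one sets
\begin{equation}\label{mixed}
m^n(a_n\otimes b_n,\dots,a_1\otimes b_1)=\pm\, m^n(a_n,\dots,a_1)\otimes b_n\cdots b_1\qquad(n\ge2),
\end{equation}
with the Koszul sign.

Formula \eqref{mixed} appears in work of Gaberdiel and Zwiebach \cite{GaZw}. For two \Ain-factors, Saneblidze--Umble \cite{SU} and Markl--Shnider \cite{MS} obtained products from diagonals of the associahedra. Amorim \cite{Amo} obtained one by transfer from DG-algebras of endomorphisms. Products of \Ain-morphisms are constructed in \cite{Amo} and \cite{LAM}, but they do not respect composition strictly. Ornaghi \cite{Orn} showed that one gets a symmetric monoidal category after passing to homotopy classes, and identified the internal Homs. Our purpose is to prove his results more simply.

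\subsection{The results}
We write $\aCat^\star$ for the category of non-unital, cohomologically unital, unital or strictly unital \Ain-categories and functors, according as $\star=nu,cu,u,su$. Homotopy of functors is denoted by $\sim$ and weak equivalence by $\approx$. The DG-quiver underlying $A$ is $|A|$.

\begin{mainthm}\label{A}
There are \Ain-structures $A\otimes B$ on $|A|\otimes|B|$, and \Ain-functors $F\otimes G$, defined for all \Ain-categories $A,B$ and all \Ain-functors $F,G$, with the following properties.
\begin{enumerate}
\item The operation $m^2$ is \eqref{m2}, and $(F\otimes G)^1=F^1\otimes G^1$. If one factor is a DG-category, the structure is \eqref{mixed} or its mirror image. On DG-functors, $\otimes$ is the usual product.
\item Products of unital, respectively strictly unital, categories and functors are again such.
\item The product respects $\sim$, and $(F_2\otimes G_2)(F_1\otimes G_1)\sim F_2F_1\otimes G_2G_1$.
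\item For $\star=nu,u,su$, the category $(\aCat^\star/{\sim},\otimes,R)$ is symmetric monoidal. Its constraints are represented by isomorphisms of \Ain-categories extending the constraints of DG-quivers.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{B}
This structure descends to $\aCat^u/{\approx}$ and $\aCat^{su}/{\approx}$. The first of these is closed, with internal Hom $\Fun^u(B,C)$.
\end{mainthm}

\begin{mainthm}\label{C}
Let $\mathbf C$ be one of $\DgCat^{su}$, $\DgCat^u$, $\aCat^{su}$, $\aCat^u$. Put $A\otimes^{\mathbb L}B=A\otimes B^{\hp}$, where $B^{\hp}\in\mathbf C$ is an h-projective resolution of $B$. Then $(\Ho(\mathbf C),\otimes^{\mathbb L},R)$ is closed symmetric monoidal, with natural bijections
\[
\Ho(\mathbf C)(A\otimes^{\mathbb L}B,C)\cong\Ho(\mathbf C)\big(A,\Fun^u(B^{\hp},C)\big).
\]
If $\mathbf C=\aCat^{su}$ and $B^{\hp}$ has split units, $\Fun^u$ may be replaced by $\Fun^{su}$.
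\end{mainthm}

In \cite{Orn}, Theorem \ref{A} is also asserted for $\star=cu$. That case is false over $\mathbb Z$, even for DG-algebras. Proposition \ref{cu} proves it for categories with h-flat morphism complexes, and determines the rings over which it holds without restriction.

\subsection*{Relation to other work}
Internal Homs in $\Ho(\DgCat^{su})$ were constructed with bimodules by To\"en \cite{Toe}, and more simply by Canonaco and Stellari \cite{CS}. Their description by \Ain-functors, predicted by Kontsevich and Keller, was studied over a field by Faonte \cite{Fao} and proved over a ring by Canonaco, Ornaghi and Stellari \cite{COS}. That proof compares \Ain-bifunctors with functors on a tensor product, through a two-variable bar--cobar argument. The closedness theorems of \cite{Orn} rest on it, and Tanaka's $\infty$-categorical version \cite{Tan} also builds on \cite{COS}. For a more recent $\infty$-categorical treatment of functor categories, see Joyce \cite{Joy}.

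Our main simplification is to remove this comparison. We enlarge the target $C$ to an equivalent category $\widehat C$ of modules. The bar resolution then gives a \emph{strict} evaluation functor $\Fun^u(B,\widehat C)\otimes B\to\widehat C$, and the adjunction follows from the classical extra degeneracy, identity \eqref{extra} below. Rectifying \Ain-modules by the bar resolution is an old idea; see \cite{LH,Kel,AL}.

For Theorem \ref{A} we keep the strategy of \cite{Amo,Orn}, which is transfer from DG-categories. The explicit contraction of the cobar--bar construction in \cite{Orn} is replaced by a splitting that needs no computation. One definition of $F\otimes G$ suffices, and strict units are preserved by the transfer itself. For augmented DG-algebras, the interchange law in Proposition \ref{dgmon} is due to Munkholm \cite{Mun}; Franz \cite[\S4]{Fra} gives an explicit homotopy.

\section{Background}

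This section fixes conventions and states the standard results we use. None of them involves a tensor product of categories.

All \Ain-categories are small and $R$-linear, and have no units unless we say so. A functor between them is an \Ain-functor. A \emph{DG-functor} is a functor between DG-categories with $F^n=0$ for $n\ge2$; these are the morphisms of $\DgCat^\star$. We use the Koszul rule and the conventions of \cite{LH}, so the signs in the defining equations depend only on the arities and degrees of the operations.

\subsection{Units}
Let $e\in A(x,x)$ be closed of degree zero, and consider the chain maps $m^2(e,-)$ and $m^2(-,e)$. The element $e$ is
\begin{itemize}
\item a \emph{cohomological unit} if they induce the identity on cohomology;
\item a \emph{unit} if they are chain homotopic to the identity;
\item a \emph{strict unit}, written $1_x$, if they equal the identity and every $m^n$ with $n\ge3$ vanishes when an argument is $e$.
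\end{itemize}
A functor is \emph{(cohomologically) unital} if it preserves the classes of these elements. It is \emph{strictly unital} if $F^1$ preserves strict units and every $F^n$ with $n\ge2$ vanishes when an argument is a strict unit. Strict units are \emph{split} if each $R\to A(x,x)$ is a split injection of graded modules.

\begin{rem}\label{inverse}
If $F$ is bijective on objects and $F^1$ is bijective, then $F$ is an isomorphism. Its inverse $G$ is determined by $F^1G^n=\sum_{r\ge2}\pm F^r(G^{s_r}\otimes\dots\otimes G^{s_1})$ for $n\ge 2$. By induction on $n$, $G$ is strictly unital if $F$ is.
\end{rem}

\subsection{Equivalences}
Functors $A\to B$ and prenatural transformations $T=(T^0,T^1,\dots)$ form an \Ain-category, with differential $\mathfrak M^1$. It is DG, unital or strictly unital whenever $B$ is \cite{Lyu}. The full subcategory of unital functors is $\Fun^u(A,B)$. The subcategory $\Fun^{su}(A,B)$ consists of the strictly unital functors and the transformations that vanish when an argument is a strict unit.

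We write $F\sim G$ if $F$ and $G$ agree on objects and $F-G=\mathfrak M^1T$ for some $T$ with $T^0=0$. For unital functors, $F\approx G$ means that they are isomorphic in $H^0\Fun^u(A,B)$. As in \cite{Orn}, no unitality condition is put on the transformations in these definitions. Both are equivalence relations compatible with composition (\cite[(1h)]{Sei}, \cite[\S8]{Lyu}). Put
\[
\cN=\aCat^{nu}/{\sim},\qquad \cH=\aCat^u/{\approx},\qquad [A,B]=\cH(A,B).
\]

\begin{thm}[Lyubashenko {\cite[\S\S6--8]{Lyu}}]\label{lyu}
For unital categories and functors:
\begin{enumerate}
\item A closed transformation $T$ of degree zero is invertible in $H^0\Fun^u(A,B)$ if and only if each $T^0_x$ is invertible in $H^0B$.
\item If $F^1$ consists of chain homotopy equivalences and $H^0F$ is essentially surjective, then $F$ is invertible in $\cH$.
\item Precomposition $G^*$ and postcomposition $G_*$ make $\Fun^u$ a functor of two variables on $\aCat^u$. A closed transformation $G\Rightarrow G'$ induces closed transformations $G^*\Rightarrow G'^*$ and $G_*\Rightarrow G'_*$, whose components are its whiskerings.
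\end{enumerate}
\end{thm}

By (1) and (3), $\Fun^u$ is a functor $\cH^{op}\times\cH\to\cH$.

Let $\Rep(A)$ be the strictly unital DG-category with the objects of $A$, in which $\Rep(A)(x,y)$ is the complex of pre-morphisms of right \Ain-modules $A(-,x)\to A(-,y)$. The Yoneda functor $Y\colon A\to\Rep(A)$ is the identity on objects, and
\begin{equation}\label{yon}
Y^n(a_n,\dots,a_1)(a,c_1,\dots,c_k)=\pm\, m^{n+1+k}(a_n,\dots,a_1,a,c_1,\dots,c_k)\qquad(k\ge0).
\end{equation}

\begin{thm}[Yoneda lemma {\cite[Appendix A]{LM}}]\label{yoneda}
If $A$ is unital, then $Y$ is unital and $Y^1$ consists of chain homotopy equivalences. In particular $Y$ is invertible in $\cH$.
\end{thm}

It follows that $F\sim G$ implies $F\approx G$ for unital functors. Indeed, after composing with $Y$ we may assume that the target is a strictly unital DG-category. Let $E\colon F\Rightarrow G$ have $E^0_x=1$ and no other components. Then $\mathfrak M^1E=\pm(F-G)$, so $E\mp T$ is closed and Theorem \ref{lyu}(1) applies.

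\subsection{Homotopy categories}
A unital functor $F$ is a \emph{quasi-equivalence} if $F^1$ consists of quasi-isomorphisms and $H^0F$ is essentially surjective. Localization at quasi-equivalences is denoted by $\Ho$.

A complex $M$ is \emph{h-projective} if $\mathrm{Hom}(M,-)$ preserves acyclic complexes, and \emph{h-flat} if $M\otimes-$ does. Both classes are closed under tensor products and homotopy equivalences, and the first is contained in the second. A category is h-projective or h-flat if its morphism complexes are. Quasi-isomorphisms of h-projective complexes are homotopy equivalences. Hence a quasi-equivalence of h-projective categories is invertible in $\cH$.

Every strictly unital DG-category receives a quasi-equivalence from an h-projective one (\cite{Tab}, \cite[Proposition 2.3]{Toe}). By Theorem \ref{yoneda}, every unital $A$ therefore has an \emph{h-projective resolution}: a quasi-equivalence $A^{\hp}\to A$ with h-projective source. The source can be taken to be a strictly unital DG-category.

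The last result compares notions of unit. It is used only to restate Theorem \ref{C}, once proved for $\aCat^u$, in the other settings.

\begin{thm}[\cite{COS}; recalled in {\cite[\S2]{Orn}}]\label{units}
For $\mathbf C$ as in Theorem \ref{C}, the functor $\Ho(\mathbf C)\to\Ho(\aCat^u)$ is an equivalence. If $B$ and $C$ are strictly unital and $B$ has split units, then $\Fun^{su}(B,C)\to\Fun^u(B,C)$ is a quasi-equivalence.
\end{thm}

\section{Homological perturbation and DG-models}

\begin{defn}
A \emph{model} of an \Ain-category $A$ is a DG-category $E$ with the same objects, together with functors $I\colon A\to E$ and $P\colon E\to A$ that fix the objects and satisfy $PI=\Id$ and $IP\sim\Id$. The model is \emph{strictly unital} if $A$, $E$, $I$ and $P$ are.
\end{defn}

\begin{thm}[Transfer]\label{transfer}
Let $E$ be a DG-category and $Q$ a DG-quiver with the same objects. Let $i\colon Q\to|E|$ and $p\colon|E|\to Q$ be chain maps such that $pi=1$ and $ip$ is chain homotopic to $1$. Then $Q$ has an \Ain-structure with $m^2(a,b)=p(ia\cdot ib)$, and a model $(E,I,P)$ with $I^1=i$ and $P^1=p$. If $E$ has strict units and they lie in the image of $i$, this model is strictly unital.
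\end{thm}

\begin{proof}
Shift everything by $[1]$. We have $E[1]=iQ[1]\oplus\ker p$, and $\ker p$ has a contraction $k$, with $dk+kd=1$. Let $h$ be $0$ on the first summand and $-kdk$ on the second. Then $ip-1=dh+hd$ and
\begin{equation}\label{side}
hi=0,\qquad ph=0,\qquad hh=0.
\end{equation}
Extend $i$, $p$, $h$ to composable words of length $n$ as $i^{\otimes n}$, $p^{\otimes n}$ and $\sum(ip)^{\otimes a}\otimes h\otimes1^{\otimes b}$. The relations \eqref{side} still hold. Let $\delta$ be the part of the bar differential of $E$ that multiplies adjacent letters. The coalgebra perturbation lemma (\cite{GLS,HK}; see also \cite[\S1]{Mar}) states that
\begin{equation}\label{hpl}
m^n=p\delta(h\delta)^{n-2}i\quad(n\ge2),\qquad I^n=(h\delta)^{n-1}i,\qquad P^n=p(\delta h)^{n-1}
\end{equation}
define an \Ain-structure and functors with $PI=\Id$ and $IP\sim\Id$. The assertion on strict units is checked in the Appendix.
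\end{proof}

\begin{cor}\label{complete}
In Theorem \ref{transfer}, suppose that $Q=|A|$ and $i=F^1$ for a functor $F\colon A\to E$ fixing the objects. Then $A$ has a model $(E,F,G)$ with $G^1=p$. It is strictly unital if $A$, $E$ and $F$ are.
\end{cor}

\begin{proof}
By Remark \ref{inverse}, $PF$ is an isomorphism. Put $G=(PF)^{-1}P$. Then $GF=\Id$ and $G$ is invertible in $\cN$, so $FG\sim\Id$.
\end{proof}

Let $UA$ be the cobar construction on the reduced bar construction of $A$. Its morphisms are spanned by nonempty composable words in $A$, cut into nonempty blocks, and composition is concatenation. The differential is a signed sum of terms that either apply some $m^k$ inside a block or cut a block in two. The functor $\alpha\colon A\to UA$ sends $(a_n,\dots,a_1)$ to the word with one block. By the bar--cobar adjunction, every functor $G$ from $A$ to a DG-category equals $\overline G\alpha$ for a unique DG-functor $\overline G$.

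\begin{prop}\label{models}
Every \Ain-category $A$ has a model $(UA,\alpha,P)$ with $P^1\alpha^2=0$. Every strictly unital $A$ has a strictly unital model $(\Rep(A),Y,P)$ with $P^1Y^2=0$.
\end{prop}

\begin{proof}
Write $UA(x,y)=A(x,y)\oplus V\oplus W$. Here $V$ is spanned by the words whose first block has at least two letters, and $W$ by the other words with at least two letters. Consider the component $V\to W$ of the differential. One of its terms cuts off the first letter, with a sign; this is a bijection preserving the number of letters. All its other terms lower that number. So this component is bijective. Consequently
\[
UA(x,y)=A(x,y)\oplus(V\oplus dV)
\]
as complexes, and the second summand is contractible because $d\colon V\to dV$ is bijective. Apply Corollary \ref{complete} with $p$ the projection to $A(x,y)$. The image of $\alpha^2$ lies in $V$, so $p\alpha^2=0$.

If $A$ is strictly unital, then so is $Y$, by \eqref{yon}. The chain map $p(T)=T(1_x)$ on $\Rep(A)(x,y)$ satisfies $pY^1=1$ and $pY^2=\pm m^3(-,-,1_x)=0$. It is a homotopy inverse of $Y^1$ by Theorem \ref{yoneda}. Apply Corollary \ref{complete} again.
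\end{proof}

Let $\cD\subset\cN$ be the full subcategory of DG-categories.

\begin{cor}\label{frac1}
The inclusion $\cD\subset\cN$ is an equivalence. Every morphism of $\cD$ has the form $fw^{-1}$, where $f$ and $w$ are DG-functors.
\end{cor}

\begin{proof}
The functor $\alpha$ is invertible in $\cN$. If $A$ is DG, its inverse is the DG-functor $w=\overline{\Id_A}$, and $G=\overline Gw^{-1}$.
\end{proof}

\begin{rem}\label{principle}
Let $S,S'$ be functors between two ordinary categories, and let $\theta_X\colon SX\to S'X$ be any family of morphisms. The morphisms with respect to which $\theta$ is natural are closed under composition and under taking inverses. So naturality on $\cD$ need only be checked for DG-functors.
\end{rem}

\section{Tensor product of \Ain-categories and of \Ain-functors}

We first treat the case of a DG factor, and then extend along the equivalence $\cD\subset\cN$.

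\subsection{Tensoring with a DG-category}
Let $D$ be a DG-category and let $\mu^n\colon D^{\otimes n}\to D$, $n\ge1$, be its iterated composition. If $D$ is strictly unital, let $\mu^0$ be the unit. To an $n$-linear map $\phi\colon A^{\otimes n}\to C$ of DG-quivers we associate
\[
\phi_D\colon(A\otimes D)^{\otimes n}\cong A^{\otimes n}\otimes D^{\otimes n}\xrightarrow{\ \phi\otimes\mu^n\ }C\otimes D.
\]
For $\phi=m^n$ this is \eqref{mixed}. For transformations it is the formula used in \cite[\S3]{Orn}.

\begin{lem}\label{one}
The operations $(m^n)_D$, $n\ge2$, define an \Ain-category $A\otimes D$, and the maps $(F^n)_D$ define a functor $F\otimes D$. The assignment $-\otimes D$ preserves identities, composition and $\sim$. If $D$ is strictly unital, it also preserves unitality, strict unitality and $\approx$.
\end{lem}

\begin{proof}
Let $\partial$ be the differential induced by $m^1$ on multilinear maps. Each $\mu^n$ is a chain map of degree zero, and substituting iterated compositions into one another gives an iterated composition. Therefore
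\[
\partial(\phi_D)=(\partial\phi)_D,\qquad
\big(\phi(\psi_1\otimes\dots\otimes\psi_r)\big)_D=\phi_D\big((\psi_1)_D\otimes\dots\otimes(\psi_r)_D\big),\qquad \mathrm{id}_D=\mathrm{id}.
\]
The equations defining \Ain-structures, functors, composites, homotopies and closed transformations involve only $\partial$, substitution and signed sums. So they are all preserved.

If $D$ is strictly unital, the units of $A\otimes D$ are the elements $e\otimes1$, and the unitality claims follow from the formula. If the components $T^0_x$ of a closed transformation are invertible in cohomology, so are the $T^0_x\otimes1$. Thus $\approx$ is preserved, by Theorem \ref{lyu}(1).
\end{proof}

The same holds for $D\otimes-$. For functors $F\colon A_1\to A_2$ and $G\colon B_1\to B_2$ between DG-categories, put
\begin{equation}\label{dgprod}
F\otimes G=(F\otimes B_2)(A_1\otimes G).
\end{equation}

\begin{prop}\label{dgmon}
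With this product and the usual constraints, $\cD$ is symmetric monoidal.
\end{prop}

\begin{proof}
By Lemma \ref{one}, the product is a functor on $\cD$ in each variable. It is a bifunctor provided that
\[
(F\otimes B_2)(A_1\otimes G)\sim(A_2\otimes G)(F\otimes B_1).
\]
This says that the family $F\otimes B\colon A_1\otimes B\to A_2\otimes B$ is natural in $B\in\cD$. By Remark \ref{principle} we may take $G$ to be a DG-functor. Then the two sides are equal, because $\mu^nG^{\otimes n}=G\mu^n$.

The constraints are natural in each variable for DG-functors, hence natural on $\cD$ by the same remark. Their coherence diagrams commute strictly.
\end{proof}

\subsection{The general definition}
Choose for each $A$ a model $(A',I_A,P_A)$ with $P_A^1I_A^2=0$. We take the identity model if $A$ is DG, and a strictly unital model if $A$ is strictly unital. This is possible by Proposition \ref{models}. For $F\colon A_1\to A_2$, write $F'=I_{A_2}FP_{A_1}$.

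\begin{defn}\label{tensor}
We define $A\otimes B$ together with a model $(A'\otimes B',I_{A,B},P_{A,B})$ whose linear parts are $I^1_A\otimes I^1_B$ and $P^1_A\otimes P^1_B$.

If $B$ is DG, we use Lemma \ref{one}, with $I_{A,B}=I_A\otimes B$ and $P_{A,B}=P_A\otimes B$. If $A$ is DG, we use its mirror image. Otherwise we apply Theorem \ref{transfer} to the stated linear parts; it applies because tensor products preserve chain homotopies.

For $F\colon A_1\to A_2$ and $G\colon B_1\to B_2$, we put
\[
F\otimes G=P_{A_2,B_2}\,(F'\otimes G')\,I_{A_1,B_1},
\]
where the middle factor is given by \eqref{dgprod}.
\end{defn}

\subsection{The symmetric monoidal structure}

\begin{proof}[Proof of Theorem \ref{A}]
(1) Apply $P_A^1$ to the functor equation for $I_A$ in arity two. Since $P_A^1I_A^2=0$, we get $P_A^1(I_A^1a_2\cdot I_A^1a_1)=m^2(a_2,a_1)$. The same holds for $B$, and \eqref{m2} follows. The equality $(F\otimes G)^1=F^1\otimes G^1$ follows from $P^1I^1=1$. The remaining claims hold by definition.

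(2) By \eqref{m2}, multiplication by $e_x\otimes e_y$ is the tensor product of the multiplications by $e_x$ and by $e_y$. So a product of units is a unit, and (1) shows that a product of unital functors is unital. If the data are strictly unital, then so is every category and functor in Definition \ref{tensor}.

(3) The assignment $F\mapsto F'$ is a functor $\cN\to\cD$, and $I_{A,B}$, $P_{A,B}$ are mutually inverse in $\cN$. By Proposition \ref{dgmon}, $\otimes$ is therefore a bifunctor on $\cN$. It extends the bifunctor on $\cD$.

(4) Since $\cD\subset\cN$ is an equivalence, the constraints extend uniquely to natural isomorphisms on $\cN$. The coherence axioms are equalities of natural transformations that hold on $\cD$, so they hold on $\cN$. The associator is represented by
\[
\big(P_A\otimes(P_B\otimes P_C)\big)\circ a_{A',B',C'}\circ\big((I_A\otimes I_B)\otimes I_C\big),
\]
where $a$ is the DG associator, and similarly for the other constraints. By (1), their linear parts are the constraints of DG-quivers. So they are isomorphisms, and are unital when the categories are. By (2), they are strictly unital when the categories are. Hence the structure restricts to the subcategories $\aCat^u/{\sim}$ and $\aCat^{su}/{\sim}$ of $\cN$.
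\end{proof}

\begin{rem}
The product in \cite{Orn} is transferred from $UA\otimes UB$, along functors $\eta$ and $\Xi$ with $\eta\Xi\sim\Id$. It sends $(F,G)$ to the class of $\Xi(UF\otimes UG)\eta$. The functor $\Xi\circ(\alpha\otimes\alpha)$ from our product to that one has the identity as linear part, so it is an isomorphism. It is natural in $\cN$ because $UF\circ\alpha=\alpha F$. Thus the two products agree.
\end{rem}

\subsection{Cohomological units}

\begin{prop}\label{cu}
The h-flat cohomologically unital categories, with cohomologically unital functors, form a symmetric monoidal subcategory of $\cN$. The class of all cohomologically unital categories is closed under $\otimes$ if and only if every complex of $R$-modules is h-flat, as happens over a field.
\end{prop}

\begin{proof}
Let $A$ and $B$ be h-flat, with cohomological units $e_x$ and $e_y$. Multiplication by $e_x\otimes e_y$, on either side, is a tensor product of quasi-isomorphisms of h-flat complexes. So it is bijective on cohomology. It is also idempotent there, hence the identity. Products of functors and the constraints preserve these classes, by Theorem \ref{A}(1) and (4).

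Now suppose that $N$ is acyclic and $N\otimes M$ is not. An example over $\mathbb Z$ is $N=(\mathbb Z\xrightarrow{2}\mathbb Z\to\mathbb Z/2)$ and $M=\mathbb Z/2$. Let $A=R\times N$, where every product involving $N$ is zero. Let $B=R\oplus M$ be the unital square-zero extension. Both DG-algebras are cohomologically unital. The subcomplex $N\otimes M$ is a direct summand of $A\otimes B$, has nonzero cohomology, and is annihilated by every element. So $H(A\otimes B)$ has no unit.
\end{proof}

\section{Internal Homs and the derived tensor product}

In this section \emph{all DG-categories and DG-functors are strictly unital}, and all other categories and functors are unital. Let $\Nat(B,C)$ be the DG-category of DG-functors and graded natural transformations, and let
\[
j\colon\Nat(B,C)\to\Fun^u(B,C)
\]
be the inclusion. A DG-functor $K\colon A\otimes B\to C$ is the same as a DG-functor $K^t\colon A\to\Nat(B,C)$, and likewise for natural transformations.

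\subsection{Rectification}
For a DG-category $C$, let $\widehat C$ be the DG-category of right DG $C$-modules that are homotopy equivalent to representable ones. To keep it small, we admit only modules with at most $\kappa$ elements, one from each isomorphism class. Here $\kappa$ is an infinite cardinal bounding the size of $C$ and of the finitely many source categories to which Proposition \ref{rect} is being applied. The Yoneda DG-functor $\mathsf y\colon C\to\widehat C$ is invertible in $\cH$, by Theorem \ref{lyu}(2).

\begin{prop}\label{rect}
For DG-categories $B$ and $C$, the DG-functor $j\colon\Nat(B,\widehat C)\to\Fun^u(B,\widehat C)$ has a DG left adjoint $L$. For each $x\in B$, the maps $F(x)\to LF(x)$ and $LjM(x)\to M(x)$ given by the unit and the counit are homotopy equivalences of $C$-modules.
\end{prop}

\begin{proof}
For $F\in\Fun^u(B,\widehat C)$, define graded $C$-modules
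\begin{align*}
SF(x)&=\bigoplus_{n\ge0}\ \bigoplus_{x=x_0,x_1,\dots,x_n}B(x_1,x_0)[1]\otimes\dots\otimes B(x_n,x_{n-1})[1]\otimes F(x_n),\\
LF(x)&=\bigoplus_yB(y,x)\otimes SF(y).
\end{align*}
Thus $LF$ is the free graded left $B$-module on $SF$. We have $SF=F\oplus\sigma LF$, where $\sigma(b\otimes\xi)=b[1]\otimes\xi$ has degree $-1$. Define $\rho\colon SF\to LF$ by $\rho|_F=0$ and $\rho\sigma=1$.

The components $F^n$, $n\ge1$, assemble into a $C$-linear map $\pi\colon LF\to F$ of degree zero, with $\pi(b\otimes v)=F^1(b)v$ for $v\in F$. Starting from the differential of $F$, the bar differentials are given recursively by
\begin{equation}\label{bar}
d(\sigma z)=-\sigma dz-\pi z,\qquad
d(b\otimes\xi)=db\otimes\xi+(-1)^{|b|}\big(b\otimes d\xi+b\cdot\rho\xi\big).
\end{equation}
The functor equations for $F$ say that $d\pi=\pi d$. By induction on length, $d^2=0$. So $LF$ is a DG-functor from $B$ to $C$-modules.

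Put $\iota(v)=1\otimes v$ and $s(z)=1\otimes\sigma z$. By \eqref{bar}, $\iota$ is a chain map and
\begin{equation}\label{extra}
dsz=1\otimes d\sigma z+z=z-sdz-\iota\pi z.
\end{equation}
So $\iota\pi$ is homotopic to the identity. So is $\pi\iota=F^1(1_x)$, because $F$ is unital. Hence $\iota\colon F(x)\to LF(x)$ is a homotopy equivalence, and $LF$ takes values in $\widehat C$.

Now let $M$ be a DG-functor. A prenatural transformation $T\colon F\Rightarrow jM$ is a family of $C$-linear maps $SF(x)\to M(x)$. By freeness it extends uniquely to a graded natural transformation $\widetilde T\colon LF\to M$. In this notation the differential of $T$ is
\[
\mathfrak M^1T=dT-(-1)^{|T|}(Td+\widetilde T\rho),
\]
where the last term is the action of the first letter through $M$. By \eqref{bar}, this is the restriction of $d\widetilde T-(-1)^{|T|}\widetilde Td$ to $1\otimes SF$. We obtain an isomorphism of complexes
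\[
\Nat(B,\widehat C)(LF,M)\cong\Fun^u(B,\widehat C)(F,jM),
\]
DG-natural in $M$. Therefore $L$ extends to a DG left adjoint of $j$ \cite[\S1.11]{Kelly}.

The unit is $\xi\mapsto1\otimes\xi$, whose component of arity zero is $\iota$. By the triangle identity, the counit $LjM(x)\to M(x)$ is left inverse to $\iota$. So it too is a homotopy equivalence.
\end{proof}

\begin{cor}\label{frac2}
We have $F\approx jLF$ for every $F\colon B\to\widehat C$, and $\Id\approx jL$ as endofunctors of $\Fun^u(B,\widehat C)$. Every morphism of $\cH$ between DG-categories has the form $\mathsf y^{-1}f$ for a DG-functor $f$.
\end{cor}

\begin{proof}
By Theorem \ref{lyu}(1), the unit $F\to jLF$ is invertible in $H^0\Fun^u(B,\widehat C)$. A second application, to $\Id\Rightarrow jL$, gives $\Id\approx jL$. For $G\colon B\to C$, take $f=L(\mathsf yG)$.
\end{proof}

\subsection{The internal Hom}

\begin{proof}[Proof of Theorem \ref{B}]
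\emph{Descent.} Let $F\approx G$. For a DG-category $D$, Definition \ref{tensor} gives $F\otimes\Id_D=F\otimes D$. For any $B$, take $D=\Rep(B)$. Theorem \ref{A} and Lemma \ref{one} give
\[
(\Id\otimes Y)(F\otimes\Id_B)\sim(F\otimes D)(\Id\otimes Y)\approx(G\otimes D)(\Id\otimes Y)\sim(\Id\otimes Y)(G\otimes\Id_B).
\]
The functor $\Id\otimes Y$ is invertible in $\cH$ by Theorem \ref{lyu}(2). Hence $F\otimes\Id_B\approx G\otimes\Id_B$. The other variable follows by symmetry. So the structure descends to $\cH$ and to its subcategory $\aCat^{su}/{\approx}$.

\emph{The comparison map.} We need a bijection
\[
\Phi\colon[A\otimes B,C]\to[A,\Fun^u(B,C)]
\]
natural in $A,B,C\in\cH$. By Theorem \ref{yoneda}, it suffices to construct it on the full subcategory of DG-categories. There we have the DG-functor $c=j\circ(\Id_{A\otimes B})^t\colon A\to\Fun^u(B,A\otimes B)$, and we put $\Phi(K)=K_*c$. If $K$ is a DG-functor, then $\Phi(K)=jK^t$.

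The map $\Phi$ is natural in $C$ by definition. For DG-functors $f$ and $g$ we have $(f\otimes g)_*c=g^*cf$, and so $\Phi(K(f\otimes g))=g^*\Phi(K)f$. By Corollary \ref{frac2} and Remark \ref{principle}, $\Phi$ is natural in $A$ and $B$ for all morphisms.

\emph{Bijectivity.} By naturality we may replace $C$ by $\widehat C$. Let
\[
\ev\colon\Fun^u(B,\widehat C)\otimes B\to\widehat C
\]
be the DG-functor with $\ev^t=L$, and put $\Psi(G)=\ev\circ(G\otimes\Id_B)$. By naturality in $A$ and Corollary \ref{frac2},
\[
\Phi\Psi(G)\approx\Phi(\ev)\,G=jLG\approx G.
\]
Conversely, by Corollary \ref{frac2} applied to $A\otimes B$, every class in $[A\otimes B,\widehat C]$ contains a DG-functor $K$. Then $\Psi\Phi(K)$ is the DG-functor with transpose $LjK^t$. The counit $LjK^t\to K^t$ gives a closed natural transformation $\Psi\Phi(K)\to K$ whose components are homotopy equivalences. Hence $\Psi\Phi(K)\approx K$.
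\end{proof}

\subsection{The derived tensor product}
The following lemma is known \cite{COS,Orn2,Tan}. We include a proof, so that our argument is independent of the results on internal Homs in those papers.

\begin{lem}\label{colocal}
Weakly equivalent functors are equal in $\Ho(\aCat^u)$. If $Z$ is h-projective and $w\colon C\to D$ is a quasi-equivalence, then $[Z,C]\to[Z,D]$ is bijective.
\end{lem}

\begin{proof}
Let $f\colon A\to D$ and $w\colon C\to D$ be DG-functors, with $w$ a quasi-equivalence. We use their homotopy fibre product $A\times^h_DC$ (cf.\ \cite[\S2.9]{Dri}). Its objects are triples $(a,c,u)$, where $u\colon fa\to wc$ is closed of degree zero and invertible in $H^0D$. Its morphism complexes are the shifted cones
\[
A(a,a')\oplus C(c,c')\oplus D(fa,wc')[-1]
\]
of the maps $(\beta,\gamma)\mapsto u'f(\beta)-w(\gamma)u$. Morphisms compose as triangular matrices. Let $q_1,q_2$ be the projections to $A$ and $C$.

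The projection $q_1$ is surjective on objects, and surjective on morphism complexes with acyclic kernels. So it is a quasi-equivalence. Read in coordinates, a functor into $A\times^h_DC$ is a pair of functors $F,G$ together with a closed transformation $fF\Rightarrow wG$ of degree zero whose components are invertible in $H^0D$. It is unital if $F$ is, since $H^0q_1$ is faithful. In particular $fq_1\approx wq_2$. When $f=w$, the diagonal $\Delta\colon C\to C\times^h_DC$ is a section of both projections, and is thus a quasi-equivalence.

Suppose that $F\approx G$ have target $C$. After composing with $Y$ we may assume that $C$ is DG. Then $F=q_1H$ and $G=q_2H$ for a functor $H$ into $C\times^h_CC$. In $\Ho(\aCat^u)$ we have $q_1=\Delta^{-1}=q_2$, which proves the first claim.

For surjectivity, let $f\colon Z\to D$. By Theorem \ref{yoneda} we may assume that $Z$, $C$ and $D$ are DG. Replacing $D$ by $\widehat D$, we may assume that $f$ and $w$ are DG-functors. Choose an h-projective resolution $r$ of $Z\times^h_DC$. Then $q_1r$ is a quasi-equivalence of h-projective categories, so it is invertible in $\cH$. Thus $f=wq_2r(q_1r)^{-1}$ in $\cH$.

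For injectivity we may again assume that $w$ is a DG-functor. If $wF\approx wG$, then $F=q_1H$ and $G=q_2H$ for some $H\colon Z\to C\times^h_DC$. By surjectivity for $\Delta$, we have $H\approx\Delta K$ for some $K$. So $F\approx K\approx G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Write $\Ho=\Ho(\aCat^u)$, and let $\cH_{\hp}\subset\cH$ be the full subcategory of h-projective categories. By Lemma \ref{colocal}, $\Ho$ is the localization of $\cH$ at the quasi-equivalences, and $A\mapsto A^{\hp}$ is right adjoint to the inclusion of $\cH_{\hp}$. This right adjoint inverts exactly the quasi-equivalences. It therefore induces an equivalence $\Ho\simeq\cH_{\hp}$ \cite[I.1.3]{GaZi}, and $\Ho(Z,C)=[Z,C]$ for h-projective $Z$.

The subcategory $\cH_{\hp}$ contains $R$ and is closed under $\otimes$. So $\Ho$ is symmetric monoidal, with product $A^{\hp}\otimes B^{\hp}$. The functor $A^{\hp}\otimes B^{\hp}\to A\otimes B^{\hp}$ is a quasi-equivalence, because $B^{\hp}$ is h-flat. Theorem \ref{B} now gives natural bijections
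\[
\Ho(A\otimes B^{\hp},C)\cong[A^{\hp}\otimes B^{\hp},C]\cong[A^{\hp},\Fun^u(B^{\hp},C)]\cong\Ho\big(A,\Fun^u(B^{\hp},C)\big).
\]
They show in particular that $\Fun^u(B^{\hp},-)$ sends quasi-equivalences to isomorphisms of $\Ho$, so that it is a functor on $\Ho$. This proves the theorem for $\mathbf C=\aCat^u$.

In the other cases, $A\otimes B^{\hp}$ and $\Fun^u(B^{\hp},C)$ lie in $\mathbf C$ whenever $A$, $B^{\hp}$ and $C$ do. These cases and the assertion about $\Fun^{su}$ therefore follow from Theorem \ref{units}.
\end{proof}

\section{Appendix}

We prove the assertion on strict units in Theorem \ref{transfer}. Put $e_x=p(1_x)$. By hypothesis $i(e_x)=1_x$, so $ip(1_x)=1_x$ and $h(1_x)=0$. Hence $e_x$ is a two-sided identity for $m^2$, and $I^1$ and $P^1$ preserve identities. It remains to show that $m^n$ for $n\ge3$, and $I^n$ and $P^n$ for $n\ge2$, vanish on every word containing an identity.

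Suppose first that the identity is not at an end of the word. The map $i$ preserves this property. The span of such words in $E$ is stable under $h$. It is also stable under $\delta$, because the two terms that absorb the identity cancel. These words have length at least three, whereas the maps \eqref{hpl} take values in words of length one. So the value is zero.

Now let $u$ be the operator that attaches an identity to the left end of a nonempty word, or to the right end with the Koszul sign. Then
\[
iu=ui,\qquad hu=-uh,\qquad\delta u=-u\delta\pm1.
\]
Apply one of the maps \eqref{hpl} to $uw$, where $w$ has length $n-1$, and move $u$ to the left past every $\delta$. The main term applies $\delta$ to $w$ a total of $n-1$ times, so it vanishes. In each other term one $\delta$ has been deleted and its two neighbours have become adjacent. Except in the case of $m^2$, this produces a factor $hi$, $ph$ or $hh$, which is zero by \eqref{side}. \qed

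\end{document}
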